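\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\newcommand{\LL}{\mathrm{L}^{2}}
\newcommand{\CP}{\mathbb{C}P^{1}}
\newcommand{\Hr}{\mathcal{H}^{(\rho)}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\title[Hyperk\"ahler quantisation by a half-turn]
{$\Sp(1)$-symmetric hyperk\"ahler quantisation by a half-turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andersen, Malus\`a and Rembado on
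the bundles of isotypical components in the quantisation of an
$\Sp(1)$-symmetric hyperk\"ahler manifold. The connection is computed
directly, from the fact that orthogonal imaginary quaternions anticommute.
The computation needs neither finite multiplicities nor differentiability of
the quantum spaces inside $\LL$, and we show that the latter can fail already
on flat $\mathbb{R}^{4}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Geometric quantisation attaches a Hilbert space to a K\"ahler manifold with a
pre-quantum line bundle. When the K\"ahler structure varies, one would like
these spaces to form a bundle with a connection, as in the work of
Hitchin~\cite{Hit90} and Axelrod--Della Pietra--Witten~\cite{ADPW91}. On a
noncompact manifold even the existence of the bundle is a delicate
matter~\cite{LS14}.

A hyperk\"ahler manifold has a whole sphere of K\"ahler structures. Andersen,
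Malus\`a and Rembado~\cite{AMR} treat the case where a compact group rotates
this sphere transitively. They split each quantum space under the stabiliser
of its K\"ahler structure, and their main theorem identifies the resulting
families with sums of standard line bundles with connection. Their proof
shows that the connection is invariant, and then that a connection with the
same symmetries is unique. In this note we compute the connection instead,
and the computation takes one line.

\subsection{Description of the main result}

Write $\omega_{p}$, $p \in \CP$, for the K\"ahler forms of a hyperk\"ahler
manifold $M$, and $\mathcal{H}_{p} \subseteq \LL(M,L)$ for the corresponding
spaces of holomorphic sections of a line bundle $L$. Let $\mathcal{L}$ be the
standard $\Sp(1)$-equivariant Hermitian line bundle with connection of degree
one on $\CP$. The definitions are recalled in \S\,\ref{sec:main}.

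\begin{thm}[Cf.~{\cite[Thms.~1.1 and~2.1]{AMR}}]
\label{thm:main}
Assume the following.
\begin{itemize}
  \item A compact connected Lie group $G$ acts isometrically on $M$ and
  permutes the forms $\omega_{p}$ transitively.
  \item The action lifts to a Hermitian line bundle $L \to M$, where it
  permutes a family of pre-quantum connections $\nabla_{p}$.
  \item For some $q \in \CP$, an irreducible unitary representation
  $(\rho,V_{\rho})$ of the stabiliser $G_{q}$ occurs in $\mathcal{H}_{q}$
  with multiplicity $m \leq \infty$.
\end{itemize}
Let $\Hr_{p} \subseteq \mathcal{H}_{p}$ be the isotypical component which
corresponds to $\rho$ by conjugation, and $P_{p}$ the orthogonal projection
of $\LL(M,L)$ onto it.
\begin{enumerate}[\upshape(a)]
  \item The family $\Hr \to \CP$ has a unique structure of smooth vector
  bundle on which $G$ acts smoothly.
  \item For every smooth local section $\psi$ and every geodesic $\gamma$
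  starting in its domain, the limit
  \begin{equation}
  \label{eq:connection}
    \nabla_{\dot\gamma(0)} \psi \coloneqq \lim_{t \to 0} \,
    P_{\gamma(0)} \, \frac{\psi(\gamma(t)) - \psi(\gamma(-t))}{2t}
  \end{equation}
  exists in norm. It defines a $G$-invariant connection, compatible with the
  $\LL$ product.
  \item For an integer $d$ determined by $\rho$, there is a $G$-equivariant
  isomorphism of Hermitian bundles with connection
  \[
    \Hr \simeq \bigl( \mathcal{L}^{d} \otimes \underline{V_{\rho}}
    \bigr)^{\oplus m} ,
  \]
  where $\underline{V_{\rho}}$ is the trivial bundle with its trivial
  connection.
  \item Suppose that $\Hr$ is a Banach submanifold of $\CP \times \LL(M,L)$
  on which $G$ acts smoothly. Then its smooth structure is that of
  \textup{(a)}, and $\nabla_{Y} \psi = P_{p}(Y[\psi])$ for every tangent
  vector $Y$ at $p$.
\end{enumerate}
\end{thm}

For $m = \infty$, vector bundles are Hilbert bundles and direct sums are
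completed. The structures in (a) and (b) involve no choices, so they are
canonical. Thus for finite $m$ parts (a)--(c) give Thm.~1.1 of~\cite{AMR},
and (d) gives its more precise version, Thm.~2.1. (We use the numbering of
the arXiv version.)

The idea is to regard the point $q$ of the sphere as an element of $\Sp(1)$.
This element is a half-turn, so it reverses the geodesics through $q$. It
also acts on $\Hr_{q}$ by a scalar. The projection to $\Hr_{q}$ of a vector
rotated along such a geodesic is therefore an even function of time, and it
drops out of~\eqref{eq:connection}.

\subsection{Earlier work and applications}

Two ingredients of our proof are taken from~\cite{AMR}: the splitting of $G$
in Lem.~\ref{lem:split}, and the map $\Phi$ in \S\,\ref{sec:proof}. Both are
established here from scratch.

The half-turn is \'E.~Cartan's geodesic symmetry. Its usual role is to prove
uniqueness of invariant connections on symmetric spaces; see
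\cite[Ch.~XI]{KN69} and \cite[Thm.~5.1]{BD07}, and see~\cite{Wan58} for
general homogeneous spaces. For a weight space in a finite-dimensional
representation of $\Sp(1)$, the computation of the projected connection is
the spin example of Berry~\cite{Ber84} and Simon~\cite{Sim83}, developed
further in~\cite{ASSS89,Mos96}. The derivative at $t=0$ of our
Lem.~\ref{lem:even} is the selection rule behind that example. Our
contribution is to use this identity undifferentiated, together with the
symmetric quotient~\eqref{eq:connection}.

Besides shortening the proof (cf.\ Appendix~\ref{sec:comparison}), this has
two consequences. First, the connection has a meaning in terms of the $\LL$
product even when the hypothesis of (d) fails, as it does in the example of
\S\,\ref{sec:example}. Second, the multiplicities need not be finite. The
theorem therefore covers the Atiyah--Hitchin manifold, for which their
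finiteness is left undecided in~\cite[\S\,3.2.2]{AMR}.

\section{Quantum bundles over the hyperk\"ahler sphere}
\label{sec:main}

\subsection{The symmetry group}

We identify $\CP$ with the sphere of unit imaginary quaternions, with complex
structure $Y \mapsto pY$ at $p$. The group $\Sp(1)$ of unit quaternions acts
by $x.p = xpx^{-1}$, and the stabiliser of $q$ is the circle
$T = \{ e^{\theta q} \mid \theta \in \mathbb{R} \}$. The complex scalar
$\sqrt{-1}$ is written $\ii$.

The group $G$ acts on the sphere through a morphism
$\alpha \colon G \to \SO(3)$, which is onto by transitivity. Let $G_{0}$ be
its kernel.

\begin{lem}
\label{lem:split}
The double cover $\Sp(1) \to \SO(3)$ lifts canonically to a morphism
$\sigma \colon \Sp(1) \to G$ whose image commutes with $G_{0}$.
\end{lem}

\begin{proof}
Let $\mathfrak{s}$ be the orthogonal complement of $\mathfrak{g}_{0}$ for an
invariant inner product on $\mathfrak{g}$. It is an $\Ad(G)$-invariant ideal,
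and $\dd\alpha$ maps it isomorphically onto $\mathfrak{so}(3)$. It does not
depend on the inner product, being the derived algebra of the centraliser of
$\mathfrak{g}_{0}$. As $\Sp(1)$ is simply connected, the inverse of
$\dd\alpha|_{\mathfrak{s}}$ integrates to a lift $\sigma$. For $k \in G_{0}$
we have $\dd\alpha \circ \Ad_{k} = \dd\alpha$, so $\Ad_{k}$ is the identity
on $\mathfrak{s}$.
\end{proof}

Hence $(x,k) \mapsto \sigma(x)k$ is a covering morphism
$\Sp(1) \times G_{0} \to G$, and $G_{q} = \sigma(T)G_{0}$. In particular
$\sigma(T)$ is central in $G_{q}$. From now on $\Sp(1)$ acts through
$\sigma$, which we omit from the notation.

\subsection{Pre-quantum data and quantum spaces}

As in~\cite[\S\,2.2]{AMR}, the $\nabla_{p}$ are unitary connections on $L$,
smooth in $p$, with curvature $-\ii\omega_{p}$. The group $G$ acts smoothly
and unitarily on $L$, and $g$ carries $\nabla_{p}$ to $\nabla_{g.p}$. The
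quantum space $\mathcal{H}_{p}$ is the closed subspace of $\LL(M,L)$ of
sections holomorphic for $\nabla_{p}$ and the complex structure $I_{p}$.

The formula $(g\psi)(u) = g \, \psi(g^{-1}u)$ defines a unitary
representation of $G$ on $\LL(M,L)$, with
$g\mathcal{H}_{p} = \mathcal{H}_{g.p}$. It is strongly continuous, since
continuous compactly supported sections are dense and have continuous orbit
maps.

Put $E \coloneqq \Hr_{q}$, so that $E \simeq V_{\rho}^{\oplus m}$ as a
unitary representation of $G_{q}$. By definition of the other fibres,
\[
  \Hr_{g.q} = gE \qquad \text{and} \qquad P_{g.q} = g P_{q} g^{-1} .
\]
By Schur's lemma the central circle $T$ acts on $V_{\rho}$ by a character.
This defines the integer $d$:
\begin{equation}
\label{eq:weight}
  e^{\theta q} v = e^{\ii d \theta} v \qquad
  \text{for } v \in V_{\rho}, \text{ hence for } v \in E .
\end{equation}

\subsection{The standard bundles}

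The bundle $\mathcal{L}^{d}$ is associated to the Hopf fibration
$x \mapsto x.q$, with its usual connection, by the character
$e^{\theta q} \mapsto e^{\ii d\theta}$; this is the model used
in~\cite[\S\,2.5]{AMR}. Its degree is $d$, because $e^{\theta q}$ rotates the
tangent plane at $q$ by $2\theta$, so that $\mathcal{L}^{2}$ is the tangent
bundle.

Explicitly, $\mathcal{L}^{d} \otimes \underline{E}$ consists of the classes
$[x,v]$ of pairs in $\Sp(1) \times E$, subject to
$[xe^{\theta q},v] = [x,e^{\ii d\theta}v]$. A smooth section has the form
$x.q \mapsto [x,f(x)]$, with $f$ a smooth $E$-valued function. The geodesics
of the sphere are the curves
\begin{equation}
\label{eq:geodesic}
  \gamma(t) = \bigl( xe^{tX} \bigr).q , \qquad
  x \in \Sp(1), \quad X \in \operatorname{Im}\mathbb{H}, \quad X \perp q ,
\end{equation}
and $xe^{tX}$ is a horizontal lift of $\gamma$. The covariant derivative of
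the section along $\dot\gamma(0)$ is thus
\begin{equation}
\label{eq:standard}
  \bigl[ x, \dot f_{0} \bigr] , \qquad \text{where }
  f_{t} \coloneqq f \bigl( xe^{tX} \bigr) .
\end{equation}

The group $\Sp(1) \times G_{0}$ acts smoothly by $(y,k)[x,v] = [yx,kv]$,
preserving the metric and the connection. By~\eqref{eq:weight} the element
$(-1,\sigma(-1))$ acts trivially. It generates the kernel of the covering
$\Sp(1) \times G_{0} \to G$, so we obtain a smooth action of $G$. The same
applies with $V_{\rho}$ in place of $E$.

\subsection{Structure of \texorpdfstring{$\Hr$}{H(rho)}}
\label{sec:proof}

\begin{lem}
\label{lem:even}
If $X \in \operatorname{Im}\mathbb{H}$ is orthogonal to $q$, then
$P_{q} e^{tX} v = P_{q} e^{-tX} v$ for all $v \in E$ and $t \in \mathbb{R}$.
\end{lem}

\begin{proof}
By~\eqref{eq:weight}, the element $q = e^{\pi q/2}$ of $\Sp(1)$ acts on $E$
by the unit scalar $\ii^{d}$. Since $qX = -Xq$, for every $w \in E$ we have
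\[
  \langle e^{tX} v , w \rangle
  = \langle q e^{tX} v , q w \rangle
  = \langle e^{-tX} q v , q w \rangle
  = \langle e^{-tX} v , w \rangle . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Consider the map
\[
  \Phi \colon \mathcal{L}^{d} \otimes \underline{E} \longrightarrow \Hr ,
  \qquad [x,v] \longmapsto (x.q, \, xv) .
\]
It is well defined by~\eqref{eq:weight}, unitary on each fibre, and
$G$-equivariant by Lem.~\ref{lem:split}. We use it to give $\Hr$ a smooth
structure, which proves existence in (a).

A smooth section is then $\psi(x.q) = xf(x)$ with $f$ smooth. Take $\gamma$
as in~\eqref{eq:geodesic} and $f_{t}$ as in~\eqref{eq:standard}.
Lem.~\ref{lem:even}, applied to $v = f_{-t}$, gives
\begin{equation}
\label{eq:computation}
  P_{\gamma(0)} \frac{\psi(\gamma(t)) - \psi(\gamma(-t))}{2t}
  = x P_{q} \frac{e^{tX} f_{t} - e^{-tX} f_{-t}}{2t}
  = x P_{q} e^{tX} \frac{f_{t} - f_{-t}}{2t} .
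\end{equation}
The operators $e^{tX}$ are unitary and tend strongly to the identity as
$t \to 0$, so the right-hand side tends to $x \dot f_{0}$. Thus the
limit~\eqref{eq:connection} exists, and it is the image under $\Phi$ of the
standard covariant derivative~\eqref{eq:standard}. Since
$E \simeq V_{\rho}^{\oplus m}$, this proves (b) and (c).

Finally, give $\Hr$ any smooth structure as in (a) or (d). In either case the
projection to $\CP$ is smooth, and a map into the fibre $E$ is smooth if and
only if it is smooth into $\Hr$. So if $s$ is a smooth section of the Hopf
fibration over an open set $U$, the mutually inverse maps
\[
  (p,v) \longmapsto \bigl( p, s(p) v \bigr) , \qquad
  (p,w) \longmapsto \bigl( p, s(p)^{-1} w \bigr)
\]
between $U \times E$ and $\Hr|_{U}$ are smooth. The first is $\Phi$ in a
local trivialisation, so $\Phi$ is a diffeomorphism. This proves uniqueness
in (a) and the first claim of (d). In (d) a smooth section is also smooth as
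a map into $\LL(M,L)$, so its symmetric difference quotient tends to its
ordinary derivative, which is the second claim.
\end{proof}

\subsection{Curvature and cohomology}

The consequences drawn in~\cite{AMR} can now be read off. The curvature of
$\mathcal{L}^{d}$ is an invariant form representing the degree $d$, so that
of $\Hr$ is $-\frac{\ii d}{2} \, \mathrm{vol} \otimes \Id$, with
$\mathrm{vol}$ the area form of the unit sphere. The connection makes
$\mathcal{L}^{d}$ into the holomorphic bundle $\mathcal{O}(d)$. For finite
$m$ we therefore have an isomorphism of unitary super representations of $G$,
\[
  H^{*} \bigl( \CP, \Hr \bigr) \simeq
  H^{*} \bigl( \CP, \mathcal{O}(d) \bigr) \otimes V_{\rho}^{\oplus m} ,
\]
where $\Sp(1)$ acts on the first factor and $G_{0}$ on the second. The first
factor has dimension $|d+1|$; it is even for $d \geq 0$ and odd for $d < 0$.

\section{An example without differentiability}
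\label{sec:example}

We show that the hypothesis of Thm.~\ref{thm:main}\,(d) does not follow from
the others, even when $m = 1$. This is not needed for the proof above.

Take $M = \mathbb{H}$ with its flat metric and $I_{p}u = pu$. Let
$G = \Sp(1)$ act by left multiplication, and lift the action trivially to
$L = M \times \mathbb{C}$. Define
\[
  \vartheta_{p} \coloneqq \tfrac{1}{2} \, \omega_{p}(u, \cdot) , \qquad
  \phi_{p}(u) \coloneqq e^{|u|^{2}} \langle p , u q \bar{u} \rangle , \qquad
  \nabla_{p} \coloneqq \dd - \ii \vartheta_{p} - \ii \, \dd\phi_{p} .
\]
These connections are smooth in $p$ and have curvature $-\ii\omega_{p}$. They
are permuted by $G$, since $x^{*}\vartheta_{x.p} = \vartheta_{p}$ and
$\phi_{x.p}(xu) = \phi_{p}(u)$. Each is a gauge transform of the Fock
connection $\dd - \ii\vartheta_{p}$, so its holomorphic sections are the
products of $I_{p}$-holomorphic functions with
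\[
  \psi_{p} \coloneqq \exp \bigl( \ii \phi_{p} - |u|^{2}/4 \bigr)
  \in \LL(M,L) .
\]

Note that $x\psi_{q} = \psi_{x.q}$. The circle $G_{q} = T$ acts on
$(M,I_{q})$ by scalars, so its invariant holomorphic functions are constant.
For the trivial representation $\rho$ we thus have $E = \mathbb{C}\psi_{q}$,
with $m = 1$ and $d = 0$.

Let $\gamma(t) = e^{tX}.q$ be a geodesic with velocity $Y \neq 0$ at $t=0$.
The pointwise derivative of $e^{tX}\psi_{q} = \psi_{\gamma(t)}$ at $t = 0$
has squared modulus
\[
  e^{3|u|^{2}/2} \, \langle Y , u q \bar{u} \rangle^{2} ,
\]
which is not integrable. A derivative in $\LL$ would agree almost everywhere
with the pointwise one, so there is none. Under the hypothesis of (d),
however, $t \mapsto e^{tX}\psi_{q}$ would be smooth in $\LL$.

The expression $P_{q}(Y[\psi])$ is therefore undefined for the section
$p \mapsto \psi_{p}$. Formula~\eqref{eq:connection} still applies, and
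by~\eqref{eq:computation} this section is parallel.

\appendix

\section{Comparison with the original proof}
\label{sec:comparison}

Apart from the splitting of $G$ and the definition of $\Phi$, the argument
of~\cite{AMR} has the following steps.
\begin{enumerate}[(1)]
  \item The irreducible representations of $G_{q}$ are described by pairs of
  weights (Rem.~2.2).
  \item Under the hypothesis of (d), the projected derivative is shown to be
  Hermitian and $G$-invariant (Prop.~2.1).
  \item The bundle structure is obtained by a submersion argument
  (Thm.~2.1).
  \item The two connections are pulled back to $\Sp(1)$ and identified, by
  proving that left invariance, right invariance and horizontality of the
  circle action determine a connection (Thm.~2.1).
  \item Without the hypothesis of (d), the connection is defined afresh by
  transport along $\Phi$, and is checked to be independent of the choices
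  (Rem.~2.5).
\end{enumerate}
Here Schur's lemma replaces (1), and an explicit inverse replaces (3). Steps
(2), (4) and (5) are together replaced by Lem.~\ref{lem:even} and the
identity~\eqref{eq:computation}, which also shows that the connection of (5)
is~\eqref{eq:connection}.

One could shorten (4) by quoting the uniqueness results
of~\cite{Wan58,BD07}. These apply to an operator already known to be a smooth
invariant connection, so (2) would remain. By \S\,\ref{sec:example}, so would
the separate case (5).

\end{document}
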